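# The maximum size of a (k,ℓ)-sum-free set in an arbitrary finite abelian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Ruzsa determined the maximum size of a sum-free set in every finite abelian group. We solve the corresponding problem for (k,ℓ)-sum-free sets, for all k > ℓ ≥ 1 and all finite abelian groups. The maximum is always attained by the preimage of an interval in a cyclic quotient.

## 1. Introduction

Fix integers $k>\ell\ge1$ and put
$$h=k+\ell,\qquad D=k-\ell .$$
All groups are finite and abelian. We write $jA$ for the $j$-fold sumset of a set $A$, with $0A=\{0\}$. A set $A\subseteq G$ is *$(k,\ell)$-sum-free*, or simply *free*, if $0\notin kA-\ell A$. Let $\mu_{k,\ell}(G)$ be the maximum size of a free subset of $G$.

For $d\ge1$ and $\delta=\gcd(d,D)$, define
$$m(d)=\min\bigl\{j\ge0:\ Dj+2\delta\lfloor \ell j/\delta\rfloor+\delta\ge d\bigr\},\qquad 
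\rho(G)=\max_{d\mid\exp G}\frac{m(d)}d .$$
Lemma 2 shows that $m(d)$ is the size of the largest free interval in $\mathbb Z_d$.

### Previous results

- For $(k,\ell)=(2,1)$, Green and Ruzsa [5], completing work of Diananda and Yap, proved that $\mu_{2,1}(G)=\rho(G)|G|$ for every $G$.
- For general $(k,\ell)$, Bier and Chin [4] treated groups of prime order.
- Hamidoune and Plagne [6] treated the case $\gcd(|G|,D)=1$, provided that $G$ is cyclic or $\exp G$ has a divisor not congruent to $1$ modulo $h$. They also gave a general upper bound.
- Bajnok [1] extended this work, and Bajnok and Matzke [3] settled all cyclic groups.

Together, these results give
$$\rho(G)|G|\le\mu_{k,\ell}(G)\le\max\{\rho(G),1/h\}\,|G| .\tag{1}$$
For $h\ge4$, this leaves open the noncyclic groups with $\rho(G)<1/h$; see [1, 3] and [2, Chapter G]. These are the analogues of the difficult "type III" groups of Green and Ruzsa. This account of the literature is from memory, and I know of no later work closing the gap.

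### The new result

**Theorem 1.** *For all $k>\ell\ge1$ and every finite abelian group $G$,*
$$\boxed{\ \mu_{k,\ell}(G)=|G|\max_{d\mid \exp G}\frac{m(d)}{d}\ }$$
*In particular, the maximum density of a $(k,\ell)$-sum-free set depends only on $k$, $\ell$ and the exponent of $G$.*

The case $h=3$ is the Green–Ruzsa theorem, so **we assume $h\ge4$ from now on**. The proof for $h\ge4$ uses only Kneser's theorem and elementary Fourier analysis.

Here are two families in which Theorem 1 improves on (1).

- If every prime divisor of $|G|$ is $1$ modulo $h$, then $\mu_{k,\ell}(G)=\bigl(1-\frac1{\exp G}\bigr)\frac{|G|}h$.
- If $D\ge4$ is a power of $2$ and $G=\mathbb Z_{2D}^{\,r}$, then $\mu_{D+1,1}(G)=|G|/(2D)$. The upper bound in (1) is $|G|/(D+2)$, which is almost twice as large when $D$ is large.

### Method

The key idea comes from Wei, Zhang and Ge [9], who build on Reiher and Zotova [8]; a related slicing argument appears in [5]. One slices a large free set along the kernel of a character. Kneser's theorem forces the slices to be either concentrated or nearly balanced, and a large Fourier coefficient excludes the balanced case.

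The paper [9] uses this idea for stability in $\mathbb F_p^r$ and does not treat the extremal problem in general groups. Its question about the maximum size in $\mathbb F_p^r$ for $p\equiv1\pmod h$ is answered by a special case of the first family above.

Our additional ingredient is a weighted form of the problem that passes to quotient groups (Proposition 6). It handles a set as soon as one slice has density greater than $1/2$, and it removes the need for results of $3k-4$ type.

## 2. Preliminaries

The *stabilizer* of $X\subseteq G$ is $\{g:X+g=X\}$. A set is *aperiodic* if its stabilizer is trivial.

**Kneser's theorem.** *Let $A_1,\dots,A_r$ be nonempty, let $L$ be the stabilizer of their sum, and let $a_i$ be the number of $L$-cosets meeting $A_i$. Then*
$$|A_1+\dots+A_r|\ge\Bigl(1+\sum_i(a_i-1)\Bigr)|L| .$$

In particular, if the sum is a proper subset of a subgroup $H$, then $L<H$ and
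$$\sum_i(a_i-1)\le[H:L]-2. \tag{2}$$

**Lemma 2.** *The largest free interval in $\mathbb Z_d$ has size $m=m(d)$. Moreover, with $\delta=\gcd(d,D)$:*

*(a) $m=0$ if and only if $d\mid D$;*

*(b) $d\le hm+\delta\le hm+h-2$;*

*(c) if $h\ge5$ and $d\nmid D$, then $d\le2(h-2)m$.*

*Proof.* The interval $\{a,\dots,a+j\}$ is free exactly when $Da+\{-\ell j,\dots,kj\}$ contains no multiple of $d$. Such an $a$ exists exactly when some multiple $w$ of $\delta$ satisfies $\ell j<w<d-kj$.

The least candidate is $w=\delta\lfloor\ell j/\delta\rfloor+\delta$. Since $\delta$ divides $w$, $d$ and $D$, the inequality $w+kj<d$ is equivalent to $Dj+2\delta\lfloor\ell j/\delta\rfloor+\delta<d$. This proves the first assertion. Parts (a) and (b) follow from the definition and $\delta\le D\le h-2$.

For (c), if $\ell m<\delta$, then $d\le Dm+\delta\le2Dm\le 2(h-2)m$. Otherwise $\delta\le\min(D,\ell)\,m\le(h-4)m$, and (b) applies. ∎

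The group $G$ maps onto $\mathbb Z_d$ whenever $d\mid\exp G$, and preimages of free sets are free. This proves the lower bound in Theorem 1.

We also need a Vosper-type lemma. It belongs to the known critical pair theory of Kemperman [7] and Hamidoune–Plagne [6], and we include a proof by Hamidoune's method of atoms. Call $S$ *thin in $G$* if $|S|\ge2$ and $|S+K|\ge|S|+|K|$ for every subgroup $0\ne K\ne G$.

**Lemma 3.** *Let $S$ be thin in a group $G$ of order $n$. Then either $S$ is an arithmetic progression whose difference generates $G$, or*
$$|X+S|\ge\min(n-1,\ |X|+|S|)\quad\text{whenever }|X|\ge2 .$$

*Proof.* Put $s=|S|$. Kneser's theorem and thinness give
$$|X+S|\ge|X|+s-1\qquad\text{if }X\neq\emptyset\text{ and }X+S\ne G, \tag{3}$$
with strict inequality unless $X+S$ is aperiodic.

Call $X$ *critical for $S$* if $|X|\ge2$ and $|X+S|=|X|+s-1\le n-2$. Suppose the second alternative fails. Then a critical set exists. Let $X$ be a smallest one and put $x=|X|$.

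*(i) The set $X$ is Sidon, meaning that $|X\cap(X+g)|\le1$ for all $g\ne0$.*

The set $X^*=-(G\setminus(X+S))$ has $n-x-s+1\ge2$ elements, and $X^*+S$ misses $-X$. Hence $X^*$ is critical, and so $2x\le n-s+1$.

Suppose that $I=X\cap(X+g)$ has at least two elements, where $g\ne0$. Since $X$ is aperiodic, $|I|<x$. Minimality then gives $|I+S|\ge|I|+s$. For $U=X\cup(X+g)$ we obtain
$$|U+S|\le2(x+s-1)-(|I|+s)=|U|+s-2<n,$$
contrary to (3).

*(ii) If $Z$ is Sidon, $|Z|=z$, $|Y|=y\ge2$ and $|Z+Y|=z+y-1$, then $z\le\sqrt y+1$.*

The equation $z_1+y_1=z_2+y_2$ has at most $yz+y(y-1)$ solutions with $z_i\in Z$ and $y_i\in Y$. Cauchy–Schwarz gives $(yz)^2\le y(z+y-1)^2$, which rearranges to the claim.

*(iii) The set $X$ is thin in $G$.*

Translate $X$ so that $0\in X$, and let $H=\langle X\rangle$. If $0\ne K<H$ is a proper subgroup, then $X$ meets at least two $K$-cosets, say in $x_1,x_2\ge1$ points. By (i),
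$$2(x_1+x_2-2)\le x_1(x_1-1)+x_2(x_2-1)\le|K|-1 .$$
Hence $x_1+x_2\le|K|$, and so $|X+K|\ge x+|K|$. Thus $X$ is thin in $H$.

Suppose that $H\ne G$. For each $H$-coset meeting $S$, let $u_i\le|H|-1$ be the number of its points outside $S$. Thinness of $S$ gives $\sum u_i\ge|H|$. Applying (3) to the thin set $X$ within each coset gives
$$x-1=|S+X|-s\ge\sum_i\min(u_i,x-1)\ge\frac{x-1}{|H|-1}\sum_iu_i>x-1 .$$
This contradiction shows that $H=G$.

Now $S$ is critical for the thin set $X$. Let $Z$ be a smallest critical set for $X$. By the argument of (i), $Z$ is Sidon. By (ii), $|Z|\le\sqrt x+1$ and $x\le\sqrt{|Z|}+1$, which forces $x=2$.

Thus $X=\{0,g\}$, where $g$ generates $G$, and $|S\cup(S+g)|=s+1$. Therefore $S$ is a progression with difference $g$. ∎

## 3. A weighted bound

Fix a real number $\rho\ge0$. Call $G$ *$\rho$-tame* if $\rho(G)\le\rho$ and at least one of the following holds:

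- $\rho\ge1/h$;
- for every prime $p\nmid D$, the Sylow $p$-subgroup of $G$ is cyclic.

Quotients of $\rho$-tame groups are $\rho$-tame. For $S\subseteq G$, put
$$\Sigma(S)=(k-1)S-(\ell-1)S .$$
Note that $Da\in\Sigma(S)$ for every $a\in S$.

**Lemma 4.** *If $G$ is $\rho$-tame and $0\notin\Sigma(S)$, then $|S|\le2\rho|G|$.*

*Proof.* We may assume $S\neq\emptyset$.

First let $h\ge5$. Let $L$ be the stabilizer of $\Sigma(S)$, and put $P=[G:L]$ and $d=\exp(G/L)$. Since $\Sigma(S)$ misses $L$ and contains $Da$ for $a\in S$, we have $d\nmid D$. If $S$ meets $\bar s$ cosets of $L$, then (2) and Lemma 2(c) give
$$\bar s-1<\frac P{h-2}\le\frac{2m(d)P}d .$$
The right side is an integer, so $\bar s\le2m(d)P/d\le2\rho P$.

Now let $h=4$. Then $(k,\ell)=(3,1)$, and the hypothesis says that $S\cap(-S)=\emptyset$. This suffices if $\rho\ge1/4$. Otherwise $4\nmid\exp G$, because $m(4)=1$. Tameness then gives $G\cong\mathbb Z_2^{\,r}\times\mathbb Z_d$ with $d$ odd. Both $S$ and $-S$ avoid $\mathbb Z_2^{\,r}\times\{0\}$, so
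$$\frac{|S|}{|G|}\le\frac{d-1}{2d}\le\frac{2m(d)}d\le2\rho .\qquad∎$$

A *solution* is a tuple $(x_1,\dots,x_h)$ with $x_1+\dots+x_k=x_{k+1}+\dots+x_h$. Call $f:G\to[0,1]$ *admissible* if every solution with all entries in $\operatorname{supp}f$ satisfies
$$f(x_i)+f(x_j)\le1\quad\text{for all positions }i\ne j .$$
The indicator function of a free set is vacuously admissible.

**Lemma 5.** *If $f$ is admissible and $K\le G$, then the function $f_K$ on $G/K$ obtained by averaging $f$ over cosets is admissible.*

*Proof.* Suppose that a solution $(\bar x_1,\dots,\bar x_h)$ in $\operatorname{supp}f_K$ has $f_K(\bar x_i)+f_K(\bar x_j)>1$. Lift the other $h-2$ entries to points of $\operatorname{supp}f$. The equation then defines a bijection between the lifts $x_i$ of $\bar x_i$ and the lifts $x_j$ of $\bar x_j$.

By averaging, some corresponding pair has $f(x_i)+f(x_j)>1$. Both values are positive because $f\le1$. This contradicts admissibility. ∎

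**Proposition 6.** *Let $G$ be $\rho$-tame.*

*(P) Suppose that $\emptyset\ne B\subseteq S\subseteq G$, and that no solution with all entries in $S$ has an entry in $B$. Then $|B|+|S|\le2\rho|G|$.*

*(W) If $f$ is admissible and $\max f>1/2$, then $\mathbb Ef\le\rho$.*

Here $\mathbb E$ denotes the average over the group.

## 4. Proof of Proposition 6

### 4.1. In each tame group, (P) implies (W)

Choose $x$ with $f(x)>1/2$. Then $0\notin\Sigma(\operatorname{supp}f)$, since otherwise appending $x$ to both sides of the resulting equation would violate admissibility.

For $0<t<1/2$, put $S_t=\{f>t\}$ and $B_t=\{f>1-t\}$. We have $|S_t|+|B_t|\le2\rho|G|$. This follows from (P) if $B_t\ne\emptyset$, and from Lemma 4 otherwise. Integrating over $0<t<1/2$ gives $\sum_x f(x)\le\rho|G|$.

### 4.2. A minimal counterexample

Suppose that (P) fails. Take a counterexample $(B,S)$ in a $\rho$-tame group $G$ of least order $n$, and write $b=|B|$ and $s=|S|$. Thus $s+b>2\rho n$, and in particular $s>\rho n$. Put
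$$T=B+(k-1)S-\ell S .$$
Then $0\notin T$ and $\Sigma(S)\subseteq T$. It follows that $\exp G\nmid D$, so $\rho n\ge1$ and $s\ge2$.

**Expansion by subgroups.** The function $f=(1_B+1_S)/2$ is admissible and has mean greater than $\rho$. For a subgroup $K\ne0$, statement (W) holds in $G/K$ by minimality. Lemma 5 therefore gives $f_K\le1/2$. Summing over the cosets that meet $S$, we get
$$|S+K|\ge s+b>2\rho n\qquad\text{for every subgroup }K\ne0. \tag{4}$$

**Aperiodicity.** If a subgroup $K\neq0$ stabilized $T$, then $0\notin\Sigma(S+K)$, contrary to (4) and Lemma 4. So $T$ is aperiodic, and Kneser's theorem gives
$$(h-1)(s-1)+b\le|T|\le n-1. \tag{5}$$

**No nonzero direct factor of $G$ has exponent dividing $D$.** Suppose that $G=G'\times C$, with $C\ne0$ and $\exp C\mid D$. For $c\in C$, let $B_c\subseteq S_c\subseteq G'$ be the slices of $B$ and $S$ over $c$.

Since $Dc=0$, no solution in $S_c$ has an entry in $B_c$, and $0\notin\Sigma(S_c)$. Hence $|B_c|+|S_c|\le2\rho|G'|$, by minimality if $B_c\ne\emptyset$ and by Lemma 4 otherwise. Summing over $c$ gives a contradiction.

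### 4.3. The case in which $\rho\ge1/h$ or $G$ is cyclic

Put $E=(h-1)s+b$. By (5), $E\le n+h-2$. We claim that
$$E\ge n+1\qquad\text{and}\qquad s-b\le1. \tag{6}$$

If $\rho\ge1/h$, both assertions follow from
$$E=\tfrac h2(s+b)+\tfrac{h-2}2(s-b)>n+\tfrac{h-2}2(s-b).$$

If $G$ is cyclic, put $m=m(n)\le\rho n$. Then $s+b\ge2m+1$ and $s\ge m+1$. By Lemma 2(b),
$$E\ge(h-2)s+2m+1\ge n+1+(h-2)(s-m-1).$$
Hence $s=m+1$ and $b\ge m$, which proves (6).

By (6), any solution in $S$ must be constant, since its entries lie in $S\setminus B$. But $Da\ne0$ for every $a\in S$. So **$S$ is free**.

By (5) and (6), both $|T|\ge n-h+2$ and $|T|\ge h$ hold. Thus $|T|>n/2$, and $S$ lies in no coset of a proper subgroup. Together with (4), this gives
$$|S+K|\ge\max(2|K|,\,2s-1)\ge|K|+s\qquad(0\ne K\ne G).$$
So $S$ is thin.

If $S$ were a progression whose difference generates $G$, an isomorphism would take it to a free interval in $\mathbb Z_n$. This would give $s\le m(n)\le\rho n$, which is false. The second alternative of Lemma 3 therefore holds for $S$, and also for $-S$.

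Applying it repeatedly shows that $X=(k-1)S-\ell S$ satisfies $|X|\ge\min(n-1,(h-1)s)$. Since $s\ge2$ and $hs\ge E>n$, we get $|X|+|S|>n$. Hence $kS-\ell S=X+S=G$, contradicting freeness.

### 4.4. The case in which $\rho<1/h$ and $G$ is not cyclic

By tameness, some prime $p\mid D$ has a noncyclic Sylow subgroup. Let $\delta=p^v$ be the exact power of $p$ dividing $D$, and put
$$q=p\delta,\qquad m=m(q)\ge1,\qquad R=q/m .$$
By the last part of §4.2, every cyclic factor of this Sylow subgroup has order at least $q$. So $G$ contains a subgroup $V\cong\mathbb Z_q^2$. Moreover $1/R\le\rho<1/h$, so $hm<q$.

The integer $Dm+2\delta\lfloor\ell m/\delta\rfloor$ is a multiple of $\delta$. It is at least $q-\delta$ by the definition of $m$, and at most $hm<q$. Hence
$$Dm+2\delta\lfloor\ell m/\delta\rfloor=(p-1)\delta,\qquad hm\ge(p-1)\delta,\qquad h<R\le\frac{hp}{p-1}. \tag{7}$$
For $p\le3$, the floor term must vanish. Using $R>h\ge D+2$, we obtain
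$$R=2D\quad\text{if }p=2,\qquad\qquad R=\tfrac32D\ \text{ and }\ D>4\quad\text{if }p=3. \tag{8}$$

The next claim shows that many copies of $S$ are needed to produce a full coset.

**Claim.** *Let $K\ne0$ be a subgroup, let $a\in S$, and let $1\le t\le k-1$. Suppose that $ta+K\subseteq tS$. Then:*

*(i) $2(h-t-1)<R$;*

*(ii) if $c$ is a positive integer and every $K$-coset contains at most $|K|/c$ points of $S$, then $c(h-t)<R$.*

*Proof.* The set
$$W=ta+K+B+(k-1-t)S-\ell S$$
is contained in $T$, so it misses $0$. It contains $Da$: cancel an element of $B$ against one negative summand, and take all other summands from $S$ equal to $a$.

Let $L\supseteq K$ be the stabilizer of $W$, and put $P=[G:L]$. Then $Da\notin L$. Hence there is a prime $p'$ such that $q'=p'\delta'$ divides $\exp(G/L)$, where $\delta'$ is the exact power of $p'$ dividing $D$. Put $R'=q'/m(q')$ and $w=P/R'$. Then $w$ is a positive integer, $w\le\rho P$, and $q'\ge R'>h$.

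We show that *every integer less than $R'$ is less than $R$*. This is clear if $p'=p$. If $p'\neq p$, then $\delta\delta'\le D<\min(q,q')$, so $\delta'<p\le\delta<p'$. This forces $\delta'=1$. Lemma 2(b) then gives $R'\le h+1$, while $R>h$.

Let $\bar s\ge\bar b$ be the numbers of $L$-cosets meeting $S$ and $B$. By (2),
$$(h-t-1)(\bar s-1)+(\bar b-1)\le R'w-2. \tag{9}$$
By (4), $\bar s\ge2w+1$. Hence $2(h-t-1)<R'$, which proves (i).

Under the hypothesis of (ii), we have $|S+L|+|B+L|\ge c(s+b)>2c\rho n$. So $\bar s+\bar b\ge2cw+1$ and $\bar s\ge cw+1$. Since $h-t-1\ge1$, the left side of (9) is at least $(h-t)cw-1$. Hence $c(h-t)<R'$, which proves (ii). ∎

We now contradict the Claim by the pigeonhole principle. The density of $S$ exceeds $1/R\ge1/q$, so some coset of $V$ contains two points of $S$. Choose $a,a+g\in S$ with $0\ne g\in V$ of least possible order $p^i$.

Every coset of $V'=\{x\in V:p^{i-1}x=0\}$ contains at most one point of $S$. Therefore $p^{2i-2}=|V'|<R\le p^{v+1}$, and so
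$$2i-2\le v .$$
Since $v\ge1$, it follows that $i\le v$. Each $t$ used below satisfies $t<p^i\le D\le k-1$, as the Claim requires.

**Case $i\ge3$.** Take $K=\langle g\rangle$ and $t=p^i-1$. Since $pg\in V'$, every $K$-coset contains at most $p$ points of $S$. So (ii) applies with $c=p^{i-1}\ge4$. Also $v\ge i+1$, whence $t<\delta/p<h/2$. We obtain $R>2h$, contrary to (7).

**Case $i=2$.** Here $D\ge p^2$. Take $K=\langle pg\rangle\subseteq V'$, $t=p^2-p$ and $c=p$. Part (ii) gives
$$p(h-p^2+p)<R .$$

- If $p=2$, the left side is at least $2D$, contrary to (8).
- If $p=3$, it is at least $3D-12\ge\frac32D$, contrary to (8).
- If $p\ge5$, then (7) gives $h<\frac{p(p-1)^2}{p-2}=p^2+\frac p{p-2}<p^2+2$, contrary to $h\ge D+2$.

**Case $i=1$.** Take $K=\langle g\rangle$ and $t=p-1$. Part (i) gives $2(h-p)<R$. For $p=2$ and $p=3$, this contradicts (8), since $h\ge D+2$.

So $p\ge5$. Then $R\le5h/4$, whence $h<8p/3<p^2$. Thus $v=1$, $R=p^2/m$, and
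$$p(p-1)\le hm<p^2 .$$
Since $h\ge p+2$, we have $m\le p-2$. If $m=p-2$, then $m$ is odd, and the equation in (7) forces $D/p$ to be even. That equation then gives $2(p-2)\le p-1$, which is false. Therefore $m\le p-3$.

Suppose that some coset $a'+K$, with $a'\in S$, contains three points of $S$. By the Cauchy–Davenport inequality (Kneser's theorem in $\mathbb Z_p$), we have $ta'+K\subseteq tS$ for $t=(p-1)/2$. Part (i) gives $(2h-p-1)m<p^2$. However,
$$(2h-p-1)m\ge2p(p-1)-(p+1)(p-3)=p^2+3 .$$

So every $K$-coset contains at most two points of $S$. Apply (ii) with $t=p-1$ and $c=(p-1)/2$ to obtain
$$p^2>\tfrac12(p-1)(h-p+1)m\ge\tfrac12(p-1)^2(p-m). \tag{10}$$
Since $p-m\ge3$, this is impossible unless $p=5$ and $m=2$.

In that remaining case $h\ge10$. As $h=D+2\ell$ with $5\mid D$ and $\ell\ge1$, we have $h\ne10$. The middle expression in (10) is therefore at least $28>25$, a contradiction.

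This completes the proof of Proposition 6. ∎

## 5. Proof of Theorem 1

Suppose that the upper bound fails, and take a counterexample $G$ of least order $n$. Put $\rho=\rho(G)$, and let $A\subseteq G$ be free of density $\alpha>\rho$.

By Proposition 6(W) applied to $1_A$, the group $G$ is not $\rho$-tame. Thus $\rho<1/h$, and the product $G_1$ of the Sylow subgroups for primes not dividing $D$ is noncyclic.

For every divisor $d>1$ of $\exp G_1$, we have $hm(d)<d\le hm(d)+1$. Hence
$$d=hm(d)+1,\qquad m(d)\ge1 . \tag{11}$$
In particular, $|G_1|$ is odd and $\rho\ge1/(h+1)$.

### Step 1. A large Fourier coefficient

Write $\widehat{1_A}(\chi)=\mathbb E\,1_A\overline\chi$, and define $\lambda$ by $\lambda\alpha=\max_{\chi\ne1}|\widehat{1_A}(\chi)|$. We show that
$$\lambda\ge\max\{1/2,\ (h-2)\rho\}. \tag{12}$$

The set $kA-\ell A$ is aperiodic, since otherwise the quotient by its stabilizer would be a smaller counterexample. All its partial sums are therefore aperiodic. Since $\rho n$ is an integer, $|A|-1\ge\rho n$. By Kneser's theorem, a partial sum with $j$ summands has density at least $j\rho$.

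Write $kA-\ell A=A+A+X+Y$, where $X$ and $Y$ have $\lfloor(h-2)/2\rfloor$ and $\lceil(h-2)/2\rceil$ summands respectively. Let $x,y<1$ be their densities. Freeness gives
$$\sum_\chi\widehat{1_A}(\chi)^2\,\widehat{1_X}(\chi)\,\widehat{1_Y}(\chi)=0 .$$
Separating the trivial character and applying Cauchy–Schwarz and Parseval, we get $xy\le\lambda^2\sqrt{x(1-x)y(1-y)}$. Thus
$$\lambda^4\ge\frac{xy}{(1-x)(1-y)} .$$

Put $z=(h-2)\rho$. If $h$ is even, then $x,y\ge z/2$, so $\lambda^2\ge z/(2-z)$. This is at least $z^2$. It is also at least $1/4$, because $z\ge\frac{h-2}{h+1}\ge\frac25$.

If $h$ is odd, then $z\ge1/2$ and $1-z>2\rho$, so $z(1-z)\ge\rho$. Consequently
$$z^4(2-z)^2=z^2\bigl(1-(1-z)^2\bigr)^2\le z^2-z^2(1-z)^2\le z^2-\rho^2 .$$
Since $x\ge(z-\rho)/2$ and $y\ge(z+\rho)/2$, we obtain
$$\lambda^4\ge\frac{z^2-\rho^2}{(2-z)^2-\rho^2}\ge z^4 .$$
This proves (12) in both cases.

### Step 2. Slicing

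Choose a character $\chi\neq 1$ attaining $\lambda$, and put $H=G_1\cap\ker\chi$ and $Q=G/H$. Since $G_1/H$ is cyclic, **$Q$ is $\rho$-tame**.

For a coset $u\in Q$, let $f(u)=|A\cap u|/|H|$, and put $M=\max f$. The function $f$ is admissible by Lemma 5 and has mean $\alpha>\rho$. Proposition 6(W) therefore gives
$$M\le1/2. \tag{13}$$
Since $\chi$ induces a nontrivial character of $Q$, we also have
$$\lambda\alpha\le\mathbb E|f-c|\qquad\text{for every real }c. \tag{14}$$

We claim that no solution $(u_1,\dots,u_h)$ in $Q$ has either of the following properties:

- **(a)** all $f(u_i)>\rho$, and $f(u_i)+f(u_j)>3\rho$ for some $i\ne j$;
- **(b)** all $f(u_i)>\rho/2$, and $f(u_i),f(u_j)>h\rho/2$ for some $i\ne j$.

Suppose that such a solution exists. The corresponding signed sum of the nonempty slices $A\cap u_i$ lies in $H$ and misses $0$. Let $L<H$ be its stabilizer, put $P=[H:L]$, and let $a_i\ge f(u_i)P$ be the number of $L$-cosets meeting $A\cap u_i$.

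By (11), $d=\exp(H/L)$ equals $hm+1$, where $m=m(d)\ge1$. Put $w=mP/d$. Then $w$ is an integer, and
$$w\le\rho P,\qquad(h+1)w\ge P .$$
Moreover $hw=(d-1)P/d$ is even, because $d$ is odd.

In case (a), every $a_i\ge w+1$, and the two distinguished terms have sum at least $3w+1$. In case (b), the two distinguished terms are each at least $hw/2+1$, and each of the other $h-2\ge2$ terms is at least $(w+1)/2$. In both cases,
$$\sum_i(a_i-1)\ge(h+1)w-1\ge P-1,$$
contrary to (2). This proves the claim.

### Step 3. Bounding the excess above $\rho$

If $M\le3\rho/2$, then (14) with $c=M$ gives $\lambda\alpha\le M-\alpha<\alpha/2$, contrary to (12). So $M>3\rho/2$.

Put $M'=\max(M,2\rho)$ and
$$F=\frac{(f-\rho)_+}{M'-\rho},$$
where $r_+=\max(r,0)$. Then $0\le F\le1$ and $\max F>1/2$.

A solution in $\operatorname{supp}F$ with $F(u_i)+F(u_j)>1$ would satisfy $f(u_i)+f(u_j)>M'+\rho\ge3\rho$, and so would have property (a). Hence $F$ is admissible. Proposition 6(W) gives
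$$\mathbb E(f-\rho)_+\le\rho(M'-\rho). \tag{15}$$

### Step 4. Balanced or concentrated

**Suppose that $M\le h\rho/2$.** Since $h\ge4$, we also have $M'\le h\rho/2$. By (14) and (15),
$$\lambda\alpha\le\mathbb E|f-\rho|=2\,\mathbb E(f-\rho)_+-(\alpha-\rho)<(h-2)\rho^2<(h-2)\rho\alpha .$$
This contradicts (12).

**Suppose that $M>h\rho/2$.** Then $M'=M$. Let $U=\{u\in Q:f(u)>\rho/2\}$. If $0\in\Sigma(U)$, then appending a point where $f=M$ to both sides of the resulting equation gives a solution with property (b). So $0\notin\Sigma(U)$, and $U$ has density at most $2\rho$ by Lemma 4.

We have the pointwise bound
$$f\le\frac\rho2+\frac\rho2\,1_U+(f-\rho)_+ .$$
Averaging it and using (13) and (15) gives
$$\alpha\le\frac\rho2+\rho^2+\rho\Bigl(\frac12-\rho\Bigr)=\rho ,$$
which contradicts $\alpha>\rho$.

Hence $\mu_{k,\ell}(G)\le\rho(G)|G|$ for every $G$. Together with the construction after Lemma 2, this proves Theorem 1. ∎
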